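# A short proof of the semidiscrete boundary–bulk inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Bertolin, Roncal and Rüland proved that a solution of $(\partial_t^2+\Delta_h)u=Vu$ on $(h\mathbb Z)^d\times(0,\infty)$ satisfies a local Hölder estimate in terms of its Cauchy data, up to an error $e^{-c/h}$. This is their quantitative substitute for unique continuation for the discrete half-Laplacian. We give a short, self-contained proof with no boundary terms and no comparison with the continuum operator. It needs only $L^2$ norms of the Cauchy data, and it gives any prescribed rate $c$.

## 1. Introduction

Let $h>0$ and $G=(h\mathbb Z)^d\times\mathbb R$. We write $X=(x,t)$ for points of $G$ and $\int f=h^d\sum_x\int f(x,t)\,dt$. All functions are real valued. Put
$$E=\{\pm he_1,\dots,\pm he_d\},\qquad T_af(x,t)=f(x+a,t),$$
$$\Delta_h=h^{-2}\sum_{a\in E}(T_a-1),\qquad P=\partial_t^2+\Delta_h .$$
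Let $B_r=\{X\in G:|X|<r\}$, $B_r^+=B_r\cap\{t>0\}$ and $B_r'=\{x\in(h\mathbb Z)^d:|x|<r\}$.

### Known results

In the continuum, the boundary–bulk inequality can be found in Jerison and Lebeau [JL]; see [ARRV] for its history. On a lattice, unique continuation fails, so an error term is needed. Interior inequalities with such errors were proved for discrete harmonic functions in [GM, LM], and for Schrödinger operators in [FRRS]. Semidiscrete Carleman estimates with Dirichlet conditions were proved by Boyer, Hubert and Le Rousseau [BHL]. For recent discrete Carleman estimates in related settings, see [P1, P2].

The main theorem of [FRR] treats local Cauchy data.

**Theorem A** ([FRR, Theorem 5]). *Let $Pu=Vu$ in $(h\mathbb Z)^d\times(0,\infty)$, with $V$ bounded and $u(\cdot,0)\in H^1((h\mathbb Z)^d)$. Put*
$$M=\|u\|_{L^2(B_1^+)},\qquad \varepsilon_1=\|u(\cdot,0)\|_{H^1(B_1')}+\|\partial_tu(\cdot,0)\|_{L^2(B_1')}.$$
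*There are $r_0,\alpha\in(0,1)$ depending only on $d$, and $h_0,c,C>0$ depending only on $d$ and $\|V\|_\infty$, such that for $0<h<h_0$,*
$$\|u\|_{L^2(B_{r_0}^+)}\le C\max\{M,\varepsilon_1\}^{1-\alpha}\varepsilon_1^{\alpha}+Ce^{-c/h}M .$$

In [FRR] the generic letter $C$ also denotes our $c$; the proof there gives a rate $c$ proportional to a small parameter $\delta_0$. I know of no proof of Theorem A other than the one in [FRR, §§5.1–5.2].

### What is new

We give a simpler proof, which yields the following stronger statement.

**Theorem 1.** *Let $d\ge1$ and $K>0$. There are $r,\alpha\in(0,1)$ and $C>1$, depending only on $d$ and $K$, with the following property. Let $h>0$ and $L\ge1$. Suppose that $u(x,\cdot)\in H^2(0,1)$ for each $x\in(h\mathbb Z)^d$, and that $|Pu|\le L|u|$ almost everywhere in $B_1^+$. Put*
$$M=\|u\|_{L^2(B_1^+)},\qquad \varepsilon=\|u(\cdot,0)\|_{L^2(B_1')}+\|\partial_tu(\cdot,0)\|_{L^2(B_1')}.$$
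*Then*
$$\|u\|_{L^2(B_r^+)}\le Ce^{L^{2/3}}\big(M^{1-\alpha}\varepsilon^\alpha+e^{-K/h}M\big).\tag{1}$$

Theorem A follows by taking $L=\max\{1,\|V\|_\infty\}$ and, say, $K=2$, since $\varepsilon\le\varepsilon_1$. The $H^2$ regularity in $t$ is automatic there, because $\partial_t^2u=Vu-\Delta_hu$.

The proof in [FRR] rests on a Carleman estimate with boundary terms. It conjugates $P$ and splits the result into symmetric and antisymmetric parts. It then takes the lattice commutator from [FV] and linearizes the coefficients around the continuum case, which creates three error terms. It also estimates six boundary terms, two of them by further expansions, and imports a discrete Caccioppoli inequality from [FRRS].

We keep Carleman's general scheme and, as in [FRR], a Gaussian weight. Three observations remove most of the work.

1. **The Cauchy data can be subtracted.** One explicit function, of $L^2$ norm at most $\varepsilon$, turns the problem into an interior one. No boundary term appears, and the $H^1$ norm of the data is not needed.
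2. **A shift and a weighted adjoint shift commute up to a scalar.** The weighted inequality then comes from $\|P^*v\|^2\ge0$ and an exact formula. There is no splitting, no linearization, and no requirement that the Carleman parameter be small compared with $1/h$. This is why $K$ is arbitrary.
3. **One identity handles every gradient.** The product rule for $P$ serves both in the weighted inequality and in the cutoff step.

Comparing an operator with its adjoint in a Gaussian weight is the idea behind Trèves' identity [T], [H, Lemma 17.2.2]. Formula (8) below is an unconjugated form of the commutator in [FV, FRR]. Reducing a Cauchy problem to an interior problem by extension is a known strategy in the continuum [ARRV, §1.6]. The proof uses no result from these sources.

## 2. The product rule

Let $\nabla f$ be the vector with components $\partial_tf$ and $(T_af-f)/(\sqrt2\,h)$, $a\in E$. The identity
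$$T_a(fg)-fg=f(T_ag-g)+g(T_af-f)+(T_af-f)(T_ag-g)$$
gives
$$P(fg)=f\,Pg+g\,Pf+2\nabla f\cdot\nabla g.\tag{2}$$
Take $g=f$, multiply by a function $w$ that is smooth in $t$, and integrate by parts. If $w$ or $f$ has compact support, and $f$ is $H^2$ in $t$ near the support of $w$, we obtain
$$\int w|\nabla f|^2=\frac12\int f^2\,Pw-\int wf\,Pf.\tag{3}$$

## 3. The weighted inequality

Fix $\kappa>0$ and put $A=56\,d\,e^{2\kappa}$. For $0<h\le1$ and $1\le\sigma\le\kappa/h$, set
$$\tau=A\sigma,\qquad\theta=\sigma h^2\le\kappa,\qquad \rho(x,t)=\exp\Big(\tau\Big(\frac{t^2}2-2t\Big)-\frac{\sigma|x|^2}2\Big).$$
Write $\langle f,g\rangle_\rho=\int\rho fg$ and $\|f\|_\rho^2=\langle f,f\rangle_\rho$. For $a\in E$,
$$T_a\rho=e^{-\sigma a\cdot x-\theta/2}\rho.\tag{4}$$
We will use twice that $2\cosh s-2\le e^\kappa s^2$ for $|s|\le\kappa$. First, on $B_1$ it gives
$$\frac{P\rho}{\rho}=\tau^2(2-t)^2+\tau+\sum_{k=1}^d\frac{2e^{-\theta/2}\cosh(\sigma hx_k)-2}{h^2}\le10\tau^2+e^\kappa\sigma^2\le11e^\kappa\tau^2.\tag{5}$$

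**Lemma 2.** *If $v$ has compact support in $B_1$ and is $H^2$ in $t$, then*
$$\tau^{3/2}\|v\|_\rho\le2\|Pv\|_\rho .$$

*Proof.* By mollifying in $t$, we may assume that $v$ is smooth in $t$. Let $D=\partial_t$, and let $*$ denote the formal adjoint for $\langle\cdot,\cdot\rangle_\rho$. Then
$$D^*=-D+\tau(2-t),\qquad T_a^*=e^{\sigma a\cdot x-\theta/2}\,T_{-a},$$
and therefore
$$[D^*,D]=\tau,\qquad T_bT_a^*=e^{\sigma a\cdot b}\,T_a^*T_b .$$
The operators in $t$ commute with those in $x$. Hence
$$0\le\|P^*v\|_\rho^2=\|Pv\|_\rho^2-\langle[D^{*2},D^2]v,v\rangle_\rho+\langle[\Delta_h,\Delta_h^*]v,v\rangle_\rho.\tag{6}$$

*The commutator in $t$.* From $[D^*,D]=\tau$ we get $[D^{*2},D^2]=2\tau(D^*D+DD^*)$. Since $D+D^*=\tau(2-t)\ge\tau$ on $B_1$,
$$\langle[D^{*2},D^2]v,v\rangle_\rho=2\tau\big(\|Dv\|_\rho^2+\|D^*v\|_\rho^2\big)\ge\tau\|(D+D^*)v\|_\rho^2\ge\tau^3\|v\|_\rho^2.\tag{7}$$

*The commutator in $x$.* We have $[\Delta_h,\Delta_h^*]=h^{-4}\sum_{a,b\in E}(e^{\sigma a\cdot b}-1)T_a^*T_b$. Only $b=\pm a$ contribute, so
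$$\begin{aligned}
h^4\langle[\Delta_h,\Delta_h^*]v,v\rangle_\rho
&=\sum_{a\in E}\Big((e^\theta-1)\|T_av\|_\rho^2+(e^{-\theta}-1)\langle T_av,T_{-a}v\rangle_\rho\Big)\\
&=\sum_{a\in E}\Big(\frac{1-e^{-\theta}}2\|T_av-T_{-a}v\|_\rho^2+(2\cosh\theta-2)\|T_av\|_\rho^2\Big).
\end{aligned}\tag{8}$$
Here $1-e^{-\theta}\le\theta$ and $2\cosh\theta-2\le e^\kappa\theta^2$. Moreover,
$$\sum_{a}\|T_av-T_{-a}v\|_\rho^2\le4\sum_a\|T_av-v\|_\rho^2\le8h^2\|\nabla v\|_\rho^2,$$
and $\|T_av\|_\rho^2=\int v^2\,T_{-a}\rho\le e^\kappa\|v\|_\rho^2$ by (4). Thus (6)–(8) give
$$\tau^3\|v\|_\rho^2\le\|Pv\|_\rho^2+4\sigma\|\nabla v\|_\rho^2+2de^{2\kappa}\sigma^2\|v\|_\rho^2 .$$

By (3) with $w=\rho$, and by (5),
$$4\sigma\|\nabla v\|_\rho^2\le22e^\kappa\sigma\tau^2\|v\|_\rho^2+4\sigma\|v\|_\rho\|Pv\|_\rho\le(22e^\kappa\sigma\tau^2+4\sigma^2)\|v\|_\rho^2+\|Pv\|_\rho^2 .$$
Since $\sigma^2\le\sigma\tau^2$, we conclude that
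$$\tau^3\|v\|_\rho^2\le2\|Pv\|_\rho^2+28de^{2\kappa}\sigma\tau^2\|v\|_\rho^2=2\|Pv\|_\rho^2+\tfrac12\tau^3\|v\|_\rho^2.\qquad\blacksquare$$

## 4. Proof of Theorem 1

Take $\kappa=32K$, let $A$ be as in Section 3, and put
$$r=\frac1{40A},\qquad\alpha=\frac1{1+64A}.$$
Below, $C$ denotes constants that depend only on $d$ and $K$. The left side of (1) is at most $M$, so (1) is trivial if $M=0$, and it holds with $C=e^{20K}$ if $h>1/20$. Assume therefore that $M>0$ and $h\le1/20$.

**Step 1: subtract the Cauchy data.** Let $f$ and $g$ equal $u(\cdot,0)$ and $\partial_tu(\cdot,0)$ on $B_1'$, and zero elsewhere. The operator $\Lambda=(1-\Delta_h)^{1/2}$ is bounded and self-adjoint on $L^2((h\mathbb Z)^d)$, and $\Lambda\ge1$. For $t\ne0$ define
$$z(\cdot,t)=\tfrac12e^{-|t|\Lambda}\big(\operatorname{sgn}(t)f-\Lambda^{-1}g\big),\quad\text{so that}\quad\partial_tz(\cdot,t)=\tfrac12e^{-|t|\Lambda}\big(\operatorname{sgn}(t)g-\Lambda f\big).$$
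For $t\neq0$ we have $\partial_t^2z=\Lambda^2z$, that is, $Pz=z$. Also $\|z(\cdot,t)\|_{L^2}\le\frac12e^{-|t|}\varepsilon$, so $\|z\|_{L^2(G)}\le\varepsilon$.

Extend $u$ by zero to $t<0$ and put $U=u-z$. For $x\in B_1'$, both $u$ and $z$ jump by $f$ at $t=0$, and both $\partial_tu$ and $\partial_tz$ jump by $g$. Hence $U(x,\cdot)\in H^2(-1,1)$ for these $x$, and
$$|PU|\le L|u|+|z|\le L\big(|U|+2|z|\big)\quad\text{a.e. in }B_1.\tag{9}$$

**Step 2: localize.** Suppose that $L^{2/3}\le\sigma\le\kappa/h$. Then $4L\le\tau^{3/2}$. Let $S=B_1\setminus B_{1/2}$. Fix smooth functions $\eta,\zeta:\mathbb R^{d+1}\to[0,1]$, independent of $h$, such that

- $\eta=1$ for $|X|\le0.7$, and $\eta=0$ for $|X|\ge0.8$;
- $\zeta=1$ for $0.65\le|X|\le0.85$, and $\zeta$ is supported in $0.6\le|X|\le0.9$.

The functions $\nabla\eta$, $P\eta$, $\nabla\zeta$, $P\zeta$ are bounded uniformly in $h$.

Put $v=\eta U$. By (2),
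$$Pv=\eta\,PU+R,\qquad R=U\,P\eta+2\nabla\eta\cdot\nabla U .$$
Lemma 2 and (9) give $\tau^{3/2}\|v\|_\rho\le2L\|v\|_\rho+4L\|\eta z\|_\rho+2\|R\|_\rho$. Since $4L\le\tau^{3/2}$, it follows that
$$\|v\|_\rho\le2\|\eta z\|_\rho+4\tau^{-3/2}\|R\|_\rho .$$

Because $h\le1/20$, we have $R^2\le C\zeta\,(U^2+|\nabla U|^2)$, and $P(\zeta\rho)$ vanishes outside $S$. On $B_1$ the exponent in (4) has modulus at most $2\sigma h\le2\kappa$, and $|\partial_t\rho|\le3\tau\rho$. So $|\nabla\rho|\le C\tau\rho$ there, and (2) and (5) give $P(\zeta\rho)\le C\tau^2\rho\,\mathbf 1_S$. Now apply (3) to $U$ with $w=\zeta\rho$, using (9) and $L\le\tau^2$:
$$\|R\|_\rho^2\le C\int\zeta\rho\,\big(U^2+|\nabla U|^2\big)\le C\tau^2\int_S\rho\,(U^2+z^2).$$
Since $U=u-z$, we have proved
$$\|v\|_\rho\le C\big(\|\mathbf 1_Su\|_\rho+\|\mathbf 1_{B_1}z\|_\rho\big).\tag{10}$$

**Step 3: choose $\sigma$.** The weight satisfies the following bounds.

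- On $B_r$: $\log\rho\ge-\sigma(2Ar+r^2/2)\ge-\sigma/16$.
- On $S\cap\{t>0\}$: $\log\rho\le-\sigma|X|^2/2\le-\sigma/8$, because $t^2/2-2t\le-t^2/2$ there.
- On $B_1$: $\log\rho\le3A\sigma$.

Recall that $u=0$ for $t<0$, and that $u=v+z$ on $B_r$. So (10) gives
$$\|u\|_{L^2(B_r^+)}\le e^{\sigma/32}\|v\|_\rho+\varepsilon\le C\big(e^{-\sigma/32}M+e^{2A\sigma}\varepsilon\big)$$
whenever $L^{2/3}\le\sigma\le\kappa/h$. For any real $\sigma<L^{2/3}$ we trivially have $\|u\|_{L^2(B_r^+)}\le M\le e^{L^{2/3}}e^{-\sigma/32}M$. Therefore
$$\|u\|_{L^2(B_r^+)}\le Ce^{L^{2/3}}\big(e^{-\sigma/32}M+e^{2A\sigma}\varepsilon\big)\qquad\text{for all real }\sigma\le32K/h .$$
Take $\sigma=32\min\{K/h,\ \alpha\log(M/\varepsilon)\}$, where $\log(M/0)=+\infty$. Since $64A\alpha=1-\alpha$,
$$e^{2A\sigma}\varepsilon\le M^{1-\alpha}\varepsilon^\alpha,\qquad e^{-\sigma/32}M=\max\{e^{-K/h}M,\ M^{1-\alpha}\varepsilon^\alpha\}.$$
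This proves (1). $\blacksquare$

## 5. A remark on the radius

This section is not needed for the proof. Our radius is $r=e^{-64K}/(2240\,d)$. The following example shows that the error term in (1) cannot be dropped, and that $r$ must decay exponentially in $K$.

Let $h\le1/2$, choose an integer $n$ with $3/2\le nh\le2$, and let $\delta$ be the indicator function of the point $nhe_1$. The function
$$u(\cdot,t)=\sum_{m\ge0}\frac{t^{2m}}{(2m)!}(-\Delta_h)^m\delta$$
satisfies $Pu=0$, and its Cauchy data vanish on $B'_{3/2}$. Since $\|\Delta_h\|\le4d/h^2$, we have $M\le h^{d/2}e^{2\sqrt d/h}$.

The operator $-\Delta_h$ has positive diagonal entries and negative nearest-neighbour entries, and the lattice is bipartite. So $(-1)^n\big((-\Delta_h)^m\delta\big)(0)\ge0$ for every $m$, and this number equals $h^{-2n}$ for $m=n$. Hence, for $0<t<1$,
$$|u(0,t)|\ge\frac{(t/h)^{2n}}{(2n)!}\ge\Big(\frac t{2nh}\Big)^{2n}\ge(t/4)^{4/h}.$$
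Integrating over $r/2<t<r$ gives
$$\|u\|_{L^2(B_r^+)}\ge(r/2)^{1/2}(r/8)^{4/h}e^{-2\sqrt d/h}M.$$
Letting $h\to0$, we see that (1) forces $K\le4\log(8/r)+2\sqrt d$.
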